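\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumitem,shuffle}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\bq}{\mathbf q}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
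\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Solving the Riccati and linear equations of signature SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuchiero, Svaluto-Ferro and Teichmann expressed the Fourier--Laplace transform and the moments of a signature SDE through Riccati and linear ODEs on the extended tensor algebra, assuming that suitable solutions exist. We construct these solutions. If the diffusion matrix is nondegenerate at the starting point, both formulas hold as soon as the expectations are finite, the first one until the transform vanishes. For a class of time-extended equations with path-dependent drift and volatility, which is dense in law, we also prove uniqueness and local convergence of the signature series. For the Fourier transform of a signature polynomial of degree $g$, the $n$-th term of the series is at most of order $C^n(n!)^{(g-4)_+/2}$, and this exponent is optimal for every $g\geq4$. Counterexamples show that neither existence nor convergence holds for all signature SDEs.
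\end{abstract}

\noindent\textbf{Keywords:} Signature SDEs; affine and polynomial processes; Riccati equations; analytic and Gevrey regularity\\
\noindent\textbf{MSC (2020):} 60L10; 60H10; 35H10; 35A20

\tableofcontents

\section{Introduction}

Affine and polynomial processes \cite{DFS,CKT} are tractable because their transforms and moments are obtained from ordinary differential equations. Cuchiero, Svaluto-Ferro and Teichmann \cite{CST} found the same structure in \emph{signature SDEs}
\begin{equation}\label{eq:sde}
dX_t=b(\X_t)\,dt+\sqrt{a(\X_t)}\,dB_t,\tag{Sig-SDE}
\end{equation}
whose coefficients are entire maps of the signature $\X$ of $X$. Their main result \cite[Theorem~1.1]{CST} reads
\begin{equation}\label{eq:formulas}
\E[\exp\langle\bu,\X_t\rangle]=\exp\langle\bpsi(t),\X_0\rangle,\qquad
\E[\langle\bu,\X_t\rangle]=\langle\bc(t),\X_0\rangle,
\end{equation}
where $\bpsi$ and $\bc$ solve the Riccati ODE and the linear ODE
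\begin{equation}\label{eq:odes}
\bpsi(t)=\bu+\int_0^tR(\bpsi(r))\,dr,\qquad \bc(t)=\bu+\int_0^tL(\bc(r))\,dr
\end{equation}
on the extended tensor algebra. The result is conditional. It assumes that solutions exist, that their series converge on the whole state space, and that they satisfy integrability conditions along $\X$.

We replace these assumptions on the unknown solutions by assumptions on $a$, $b$ and $\bu$. Section~\ref{sec:nondeg} treats nondegenerate equations and needs no growth condition. Section~\ref{sec:regular} treats time-extended equations, which are degenerate, under a condition that we call \emph{regularity}. Its basic form, \emph{uniform regularity}, asks that $a$ be bounded and uniformly elliptic in the space directions, and that $b$ and the first derivatives of $a$ grow at most linearly. The upper bounds must persist when a small complex prefix with zero space increment is put in front of the path. A function has \emph{order one} if it is analytic in such a prefix and has subgaussian growth. A solution of \eqref{eq:odes} is called \emph{analytic} if its series continues analytically along the state space, subject to a growth condition of Tychonoff type. The precise statements are Definitions~\ref{def:regular} and~\ref{def:analytic}.

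In the following summary of Theorems~\ref{th:nondeg}, \ref{th:poly}, \ref{th:affine} and Corollary~\ref{cor:fourier}, $T^*\in(0,\infty]$ denotes the first zero of $t\mapsto\E[\exp\langle\bu,\X_t\rangle]$. The first formula in \eqref{eq:formulas} cannot hold at that time, and $T^*=\infty$ for real $\bu$.

\begin{theorem}\label{th:intro}
Let $X$ solve \eqref{eq:sde} on an open state space.
\begin{enumerate}
\item Let $a$ be positive definite at the starting point and let $\bu$ be entire. If one of the expectations in \eqref{eq:formulas} exists at time $T$, then the corresponding ODE has a solution for which the formula holds on $[0,T\wedge T^*)$, respectively on $[0,T)$. This solution is the Taylor series of the logarithm of the conditional transform, respectively of the conditional expectation.
\item Let $X$ be time-extended and regular. If $\exp\langle\bu,\cdot\rangle$, respectively $\langle\bu,\cdot\rangle$, has order one, then the corresponding ODE has exactly one analytic solution on $[0,T^*)$, respectively on $[0,\infty)$. It satisfies \eqref{eq:formulas}, and near $\X_0$ its series converges and gives the conditional version of that formula.
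\item Let $X$ be time-extended and uniformly regular. Let $\bu$ be any purely imaginary finite tensor of degree $g$, the time letter being counted twice. Then the Riccati ODE has a solution on $[0,T^*)$ that satisfies \eqref{eq:formulas} and, locally uniformly in $t$,
\[
|\langle\pi_n\bpsi(t),x\rangle|\leq C^{n+1}(n!)^{(g-4)_+/2}\|x\|^n
\]
for all $n$ and all group-like $x$. It is a limit of solutions from \textup{(ii)}. For every $g\geq4$ the exponent is optimal.
\end{enumerate}
\end{theorem}

Uniformly regular equations are dense in law among well-posed path-dependent SDEs with bounded continuous coefficients, and the transforms covered by (ii) determine the law on path space (Section~\ref{sec:spec}). The aim of \cite{CST}, a universal class whose laws are described by convergent solutions of Riccati equations, is therefore attained without hypotheses on the solutions.

One would like to have existence and convergence for every signature SDE and all bounded data. Both statements are false. Proposition~\ref{pr:nosol} gives a time-extended equation with unit volatility and bounded entire drift for which \emph{no} solution of \eqref{eq:odes} satisfies \eqref{eq:formulas}, although $\bu$ is a single letter. Proposition~\ref{pr:noconv} shows that the series in (i) need not represent the conditional expectation. We do not claim uniqueness in (i), or that regularity is a necessary condition. Diffusion matrices that are singular in the space directions at the starting point are not treated.

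The closest earlier work is by Abi Jaber, Attal and Sotnikov \cite{AAS}. For one-dimensional time-extended Brownian motion and a class of finite tensors with a dominant negative part, they prove existence and uniqueness for both ODEs. They obtain an entire expansion of the transform, and show that the expansion of its logarithm is in general only local. The Brownian signature also underlies \cite{AG,AAS2,BBRRT,Xo}. Beyond it, \cite[Section~5.3]{CST} and \cite{CPS1} solve the ODEs for several classes of Markov processes. In \cite{CPS2} the conditional moment formula is extended to jumps and its assumptions are verified for subclasses, including polynomial processes.

The Brownian theory rests on the independence of the increments of $\X$. This is lost once the coefficients depend on the path, and a complex starting point then makes the diffusion matrix complex. We handle this by an energy estimate on the signature group. Obtaining analyticity from the dependence of an equation on a group parameter is the idea behind analytic vectors \cite{Ne} and the parameter trick \cite{An}. See \cite{Ta} for an $L^2$ version in $\R^n$ and \cite{Br} for the use of right-invariant derivatives on Carnot groups. We also use Gaussian weights as in \cite{Ar} and the induction of Morrey and Nirenberg \cite{MN}.

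The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and shows that entire maps depend on finitely many levels. Sections~\ref{sec:nondeg} and~\ref{sec:regular} contain the main results, and Section~\ref{sec:examples} the examples and counterexamples. A local estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group-like elements and Taylor series}

Words are formed from the \emph{space letters} $1,\dots,d$ and, in the time-extended case, the \emph{time letter} $0$. Elements of the complexified extended tensor algebra are written $\bu=\sum_I\bu_Ie_I$. We denote by $\pi_n$ the projection on level $n$, by $\shuffle$ the shuffle product and by $\exp(\shuffle\bu)$ the shuffle exponential. The shifts are $\bu|_K:=\sum_I\bu_{IK}e_I$.

A real element $x$ is \emph{group-like} if $x_\emptyset=1$ and $x_Ix_J=\langle e_I\shuffle e_J,x\rangle$ for all $I,J$. Equivalently, $\log x$ is a Lie series \cite{FV}. The truncations of such elements at a level $N$ form a nilpotent Lie group $G$ with unit $\one$. We identify $G$ with a Euclidean space $\R^\nu$ through the logarithm, so that Lebesgue measure is invariant. We write $\Lambda_rx:=\sum_nr^n\pi_nx$ and $\|x\|:=\max_{1\leq|I|\leq N}|x_I|^{1/|I|}$.

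The left-invariant vector fields $D_iF(x):=\frac d{dr}F(x\exp(re_i))|_{r=0}$ are polynomial and divergence free, and they generate the Lie algebra of $G$. They satisfy $D_i\langle\bu,\cdot\rangle=\langle\bu|_i,\cdot\rangle$. For $F$ smooth near $\one$ put
\[
JF:=\sum_{I=(i_1,\dots,i_n)}D_{i_1}\cdots D_{i_n}F(\one)\,e_I .
\]
Then, for group-like $x$,
\begin{equation}\label{eq:J}
J(D_iF)=(JF)|_i,\quad J(F\tilde F)=JF\shuffle J\tilde F,\quad
\langle\pi_nJF,x\rangle=\frac1{n!}\frac{d^n}{dr^n}F(\Lambda_rx)\Big|_{r=0}.
\end{equation}
The second identity is Leibniz' rule. The third is clear for polynomials, and both sides depend only on the Taylor polynomial of order $n$. Thus $\langle JF,\cdot\rangle$ is the Taylor series of $F$, grouped by homogeneity. In particular, if $|\partial^\alpha F(\one)|\leq M^{|\alpha|+1}(\alpha!)^s$ for all $\alpha$ and some $s\geq1$, then $\mathbf v=JF$ satisfies
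\begin{equation}\label{eq:Gs}
|\langle\pi_n\mathbf v,x\rangle|\leq C^{n+1}(n!)^{s-1}\|x\|^n\qquad\text{for all $n\geq0$ and all group-like $x$.}
\end{equation}

\subsection{Signature SDEs and their dual equations}

Let $S\subseteq\R^d$ be open and connected with $0\in S$, and let $G_S:=\{x\in G\colon(x_1,\dots,x_d)\in S\}$. We consider \eqref{eq:sde} with $X_0=0$, where $b$ and $a$ are real analytic on $G_S$ and $a$ is a positive semidefinite $d\times d$ matrix. From now on $\X$ is the Stratonovich signature of $X$, or of $(t,X_t)$, truncated at level $N$. It is a diffusion on $G_S$ with generator
\[
\Lcal=D_0+\sum_{i=1}^db_iD_i+\frac12\sum_{i,j=1}^da_{ij}D_iD_j .
\]
Here and below, terms with the letter $0$ appear only in the time-extended case. Since $\sqrt a$ is locally Lipschitz \cite[Theorem~5.2.3]{SV}, the diffusion started at any $x\in G_S$ is unique up to its exit time $\zeta$ from all compact subsets of $G_S$. We write $P_tf(x):=\E_x[f(\X_t);t<\zeta]$ and $\E:=\E_\one$. The vector fields in \eqref{eq:odes} are
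\begin{align*}
L(\bu)&=\bu|_0+\sum_iJb_i\shuffle\bu|_i+\frac12\sum_{i,j}Ja_{ij}\shuffle\bu|_{ij},\\
R(\bu)&=L(\bu)+\frac12\sum_{i,j}Ja_{ij}\shuffle\bu|_i\shuffle\bu|_j .
\end{align*}
The ODEs are understood componentwise. Each component of $L(\bu)$ and $R(\bu)$ is a polynomial in finitely many components of $\bu$, so all solutions are $C^\infty$ in time. By \eqref{eq:J} we have $J\Lcal=LJ$. Hence $t\mapsto JU(t,\cdot)$ solves the linear ODE whenever $U$ is a smooth solution of $\partial_tU=\Lcal U$ near $\one$.

The two ODEs are linked by the Cole--Hopf transform, as in \cite[Section~4.2.3]{CST} and \cite{AAS}.

\begin{lemma}\label{lem:CH}
If $\bpsi$ solves the Riccati ODE, then $\exp(\shuffle\bpsi)$ solves the linear ODE. Conversely, let $\bc$ solve the linear ODE with $\bc(0)=\exp(\shuffle\bu)$. Before the first zero of $\bc_\emptyset$ there is a unique continuous $\bpsi$ with $\bpsi(0)=\bu$ and $\exp(\shuffle\bpsi)=\bc$, and it solves the Riccati ODE. On compact time intervals, \eqref{eq:Gs} holds for $\bpsi$ if and only if it holds for $\bc$.
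\end{lemma}

\begin{proof}
The time derivative and the shifts by one letter are derivations for $\shuffle$. So $\bc=\exp(\shuffle\bpsi)$ satisfies $\dot\bc-L(\bc)=\bc\shuffle(\dot\bpsi-R(\bpsi))$. If $\bc_\emptyset\neq0$, then $\bc$ is invertible for $\shuffle$ and has a shuffle logarithm, which is unique up to $2\pi\ii\mathbb Ze_\emptyset$. Finally, $\mathbf v\mapsto\sum_n\langle\pi_n\mathbf v,x\rangle r^n$ is an algebra homomorphism into formal power series. Since $k!\,l!\leq(k+l)!$, coefficient bounds of the form $C^{n+1}(n!)^{s-1}$ are preserved by $\exp$ and $\log$.
\end{proof}

\subsection{Entire maps of group-like elements}

Let $\Scal$ be the set of all untruncated group-like $x$ with $(x_1,\dots,x_d)\in S$. In \cite{CST} an \emph{entire map} is a map $\langle\bu,\cdot\rangle$ with $\bu\in\Scal^*$, which means that $\sum_n|\langle\pi_n\bu,x\rangle|<\infty$ for all $x\in\Scal$. The next proposition shows that our setting contains all such coefficients. Its first assertion is analogous to a theorem of Hirschowitz \cite{Hi} on $\C^\N$.

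\begin{proposition}\label{pr:baire}
For $\bu\in\Scal^*$, the map $F=\langle\bu,\cdot\rangle$ depends only on the levels up to some $N$. It is real analytic on $G_S$, $JF=\bu$, and all shifts of $\bu$ belong to $\Scal^*$.
\end{proposition}

\begin{proof}
The coordinates of $\log x$ in a homogeneous Lie basis identify $\Scal$ with an open subset of $\R^\N$, or of $\R$ if there is only one letter. Each $p_n:=\langle\pi_n\bu,\cdot\rangle$ is a polynomial of degree at most $n$ in these coordinates. By Baire's theorem one of the closed sets $\{\sup_n|p_n|\leq k\}$ has an interior point. It therefore contains an open set on which the coordinates above some level $N$ are unrestricted. A polynomial that is bounded on such a set does not depend on those coordinates.

Given $x\in G_S$, choose a cube $Q$ centered at $x$ and $r>1$ with $\Lambda_rQ\subseteq G_S$. The polynomials $r^np_n$ are pointwise bounded on $Q$. Leja's polynomial lemma (see \cite{BS}) says that such a family satisfies $|p|\leq M\omega^{\deg p}$ on a complex neighborhood of $Q$, for any prescribed $\omega>1$. Taking $\omega<r$, we see that $\sum_np_n$ converges geometrically there. The remaining claims follow by termwise differentiation.
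\end{proof}

By It\^o's formula, the signature of a solution with open state space is thus $\Scal^*$-affine and $\Scal^*$-polynomial in the sense of \cite{CST}. The continuity and local boundedness assumptions made for this purpose in \cite[Section~4.2]{CST} are not needed.

\section{Nondegenerate signature SDEs}\label{sec:nondeg}

In this section there is no time letter.

\begin{theorem}\label{th:nondeg}
Let $a(\one)$ be positive definite, and let $f\in C^\infty(G_S)$ satisfy $P_T|f|(\one)<\infty$. Then $U(t,x):=P_tf(x)$ is well defined and smooth on $[0,T)\times B$ for a ball $B$ around $\one$. The curve $\bc(t):=JU(t,\cdot)$ solves the linear ODE with $\bc(0)=Jf$, and for all $n\geq0$
\[
P_tf(x)=\sum_{k\leq n}\langle\pi_k\bc(t),x\rangle+O(\|x\|^{n+1})\qquad\text{as }x\to\one .
\]
\end{theorem}

Theorem~\ref{th:intro}(i) follows by taking $f=\langle\bu,\cdot\rangle$, or by taking $f=\exp\langle\bu,\cdot\rangle$ and applying Lemma~\ref{lem:CH}.

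\begin{proof}
Choose $B$ such that $a$ is positive definite on $\overline B\subset G_S$. On $B$ we have $\Lcal=V_0+\frac12\sum_jV_j^2$ with smooth vector fields, where the $V_j=\sum_i(\sqrt a)_{ij}D_i$ are bracket generating. By H\"ormander's theorem \cite{Ho}, the operators $\partial_t-\Lcal$ and $\partial_t-\Lcal^*$ are hypoelliptic on $\R\times B$.

Let $p_r$ be the law at time $r$ of the process started at $\one$ and killed on leaving $B$. It solves the forward equation, so it has a smooth density on $(0,\infty)\times B$. If this density vanished at $(r,x)$, it would vanish on $(0,r]\times B$ by the strong maximum principle \cite{Bo}. This is impossible, as the total mass tends to $1$ for $r\to0$. For $g:=(1+|f|^2)^{1/2}$ the Markov property gives
\[
\int_Bp_{T-t}(x)P_tg(x)\,dx\leq P_Tg(\one)<\infty .
\]
Hence $(t,x)\mapsto P_tg(x)$ is locally integrable on $[0,T)\times B$.

Exhaust $G_S$ by compact sets $K_n\supseteq B$. Let $\chi_n\in C_c^\infty(G_S;[0,1])$ equal $1$ near $K_n$, and let $v_n\geq0$ be smooth and bounded with zero set $K_n$. Let $\Y$ have the generator $\chi_n\Lcal$ and set
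\[
U_{n,k}(t,x):=\E_x\Big[(\chi_nf)(\Y_t)\exp\Big(-k\int_0^tv_n(\Y_r)\,dr\Big)\Big].
\]
This function is continuous and solves $\partial_tU_{n,k}=\Lcal U_{n,k}$ on $(0,\infty)\times B$ in the sense of distributions. To see this, add $\eta\Delta$ to the generator, use the Feynman--Kac formula and let $\eta\to0$.

By Borel's lemma there is a $W\in C^\infty(\R\times B)$ with $\partial_t^lW(0,\cdot)=\Lcal^lf$ for all $l$. Then $Z=(U_{n,k}-W)1_{\{t\geq0\}}$ solves
\[
(\partial_t-\Lcal)Z=(\Lcal W-\partial_tW)1_{\{t\geq0\}}\qquad\text{on }(-\infty,T)\times B,
\]
and the right-hand side is smooth. All solutions of this equation are smooth. By the closed graph theorem, convergence of solutions in $L^1_{\rm loc}$ implies convergence in $C^\infty$.

As $k\to\infty$, the functions $U_{n,k}$ converge boundedly to $\E_x[f(\X_t);\X_r\in K_n\text{ for all }r\leq t]$. These limits are dominated by $P_tg$, and they tend to $U$ as $n\to\infty$ wherever $P_tg$ is finite. Both limits therefore hold in $C^\infty([0,T)\times B)$. The same argument for $g$ in place of $f$, with monotone convergence, shows that $P_tg$ is finite at every point of $[0,T)\times B$. So $U$ is a smooth solution of $\partial_tU=\Lcal U$ there, and the claims follow from \eqref{eq:J}.
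\end{proof}

\section{Time-extended signature SDEs}\label{sec:regular}

\subsection{State space and regular coefficients}

From now on the time letter is present. Let
\[
H:=\{h\in G\colon h_1=\dots=h_d=0\}
\]
be the subgroup of elements with zero space increment, and let $y\mapsto h(y)$, $y\in\R^k$, be exponential coordinates on $H$. We also allow $y\in\C^k$, and $|y|$ denotes the maximum norm. Every $x\in G$ is uniquely of the form $h\exp(z)$ with $h\in H$ and $z=\sum_{i\geq1}x_ie_i$.

Let $A_T$ be the closure of the set of truncated signatures of the paths $(t,\omega_t)$, with $\omega$ piecewise linear and of duration at most $T$. Then $A_TA_{T'}\subseteq A_{T+T'}$, and $A_T\exp(z)=A_T$ for $z\in\R^d$. The \emph{state space} is $E_T:=A_T\cap G_S$. It contains $\X_t$ for $t\leq T$, $t<\zeta$, by the Wong--Zakai theorem. As $A_T\cong(A_T\cap H)\times\R^d$ is connected, so is $E_T\cong(A_T\cap H)\times S$. If $O$ is a neighborhood of $\one$ in $H$, then $OE_T$ is a neighborhood of $E_T$ in $G$. We always take $O$ bounded.

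Growth is measured by a \emph{gauge}. This is a smooth function $\rho\colon G_S\to[1,\infty)$ with compact sublevel sets such that
\[
\int_{G_S}e^{-\e\rho^2}dx<\infty\ \text{ for all }\e>0,\qquad|D_0\rho|\leq C\rho,\qquad\rho(hx)\leq C\rho(x)\ \text{ for }h\in H\text{ near }\one .
\]
For $S=\R^d$ the standard gauge is
\[
\rho_0(x):=\Big(1+\sum_{1\leq|I|\leq N}x_I^{\,p/\max(1,\ell(I))}\Big)^{1/p},\qquad p:=2\,N!,
\]
where $\ell(I)$ is the number of space letters in $I$. When the time coordinate $x_0$ is bounded,
\begin{equation}\label{eq:rho0}
|x_I|\leq C\rho_0^{\ell(I)},\qquad|D_i\rho_0|\leq C,\qquad|D_iD_j\rho_0|\leq C/\rho_0\qquad(i,j\geq1).
\end{equation}
Write $D=(D_1,\dots,D_d)$ and $\beta_j:=b_j-\frac12\sum_iD_ia_{ij}$, so that $\Lcal=D_0+\frac12\sum_{i,j}D_ia_{ij}D_j+\beta\cdot D$ in divergence form.

\begin{definition}\label{def:regular}
The equation is \emph{regular} for a gauge $\rho$ if $a$ is positive definite on $G_S$ and, for every $T$, there are $O$, $\delta$ and $C$ such that the following hold for all $x\in OE_T$.
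\begin{enumerate}[label=(R\arabic*)]
\item $|a(x)^{1/2}D\rho(x)|\leq C$ and $\Lcal\rho(x)\leq C\rho(x)$.
\item The maps $y\mapsto a(h(y)x)$ and $y\mapsto\beta(h(y)x)$ extend holomorphically to $|y|<\delta$, with
\[
|a(x)^{-1/2}a(h(y)x)a(x)^{-1/2}|\leq C,\qquad|a(x)^{-1/2}\beta(h(y)x)|\leq C\rho(x).
\]
\end{enumerate}
It is \emph{uniformly regular} if $S=\R^d$ and, for such $x$ and $y$, the holomorphic extensions exist and
\[
a(x)\geq C^{-1}\mathrm{Id},\qquad|a(h(y)x)|\leq C,\qquad|b(h(y)x)|+|(Da)(h(y)x)|\leq C\rho_0(x).
\]
A real analytic $f\colon G_S\to\C$ has \emph{order} $s\geq1$ if for every $T$ there are $O$ and $\delta$ such that, for every $\e>0$ and some $C=C(T,\e)$,
\begin{equation}\label{eq:order}
|\partial_y^\alpha f(h(y)x)|\leq C^{|\alpha|+1}(\alpha!)^se^{\e\rho(x)^2}\qquad\text{for all $\alpha$, all $x\in OE_T$ and real $|y|<\delta$.}
\end{equation}
\end{definition}

By \eqref{eq:rho0}, a uniformly regular equation is regular for $\rho_0$. It remains uniformly regular when $N$ is increased. All polynomials have order one for $\rho_0$.

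\begin{definition}\label{def:analytic}
A solution $\bc$ of the linear ODE on $[0,T]$ is \emph{analytic} if $\bc(t)=JV(t,\cdot)$ for a function $V$ with the following two properties. It is continuous on $[0,T]\times\Omega$ and holomorphic in $x$, for a complex neighborhood $\Omega$ of $E_T$. Moreover $|V|\leq C_\e e^{\e\rho^2}$ on $[0,T]\times E_T$ for every $\e>0$. A solution $\bpsi$ of the Riccati ODE is analytic if $\exp(\shuffle\bpsi)$ is. On a half-open interval we require this on every compact subinterval $[0,T]$.
\end{definition}

Tychonoff's solutions of the heat equation show that uniqueness for the linear ODE needs some growth condition.

\subsection{Holomorphic dependence on the prefix}

Fix a regular equation and $T>0$, and take $O$, $\delta$ and $C$ for the horizon $2T$. Choose a compact symmetric neighborhood $O_1$ of $\one$ in $H$ with $O_1^4\subseteq O$, and a smooth probability density $\varphi$ on $H$ supported in $O_1$. Define
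\[
\theta(x):=\int_H\varphi(h)\,1_{O_1^2A_{2T}}(hx)\,dh\in[0,1].
\]
Since $\theta(h\exp(z))=\theta(h)$, this function is smooth and $D\theta=0$. It equals $1$ on $O_1A_{2T}$ and is supported in $O_1^3A_{2T}$.

Put $a^y:=a(h(y)\,\cdot)$ and $\beta^y:=\beta(h(y)\,\cdot)$. We decrease $\delta$ so that $h(y)\in O_1$ and $\rho(h(y)\,\cdot)$ is uniformly comparable to $\rho$ for real $|y|<\delta$. By (R2) and the Schwarz lemma we may also assume that
\begin{equation}\label{eq:half}
|a^{-1/2}(a^y-a)a^{-1/2}|\leq\tfrac12\qquad\text{on $G_S\cap\operatorname{supp}\theta$, for complex $|y|<\delta$.}
\end{equation}
Consider on $G_S$ the operators
\[
\Lcal_y:=D_0+\frac12\sum_{i,j}D_i\,\theta a^y_{ij}\,D_j+\theta\beta^y\cdot D .
\]
For real $y$, let $\Y$ be the diffusion with generator $\Lcal_y$ and let $P^y_t$ be its semigroup.

Set $\rho_y:=\rho(h(y)\,\cdot)$. By left invariance and (R1), there is a $\kappa>0$ such that $\Lcal_ye^{\gamma\rho_y^2}\leq\kappa\gamma\rho_y^2e^{\gamma\rho_y^2}$ for all $0<\gamma\leq1$. So $\exp(\gamma e^{-\kappa t}\rho_y(\Y_t)^2)$ is a supermartingale. Consequently $\Y$ does not explode, and there is a $\lambda\in(0,1]$, independent of $y$, such that
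\begin{equation}\label{eq:moment}
\E_x\big[e^{\lambda\gamma\rho(\Y_\tau)^2}\big]\leq e^{\gamma\rho(x)^2}\qquad\text{for $0<\gamma\leq1$ and all stopping times $\tau\leq T$.}
\end{equation}
If $\Y$ starts in $O_1E_T$, then up to time $T$ it stays in $O_1E_{2T}$, where $\theta=1$. In that case $h(y)\Y$ is the original diffusion. Therefore
\begin{equation}\label{eq:translate}
P_tf(h(y)x)=P^y_t\big[\theta f(h(y)\,\cdot)\big](x)\qquad\text{for }x\in O_1E_T,\ t\leq T .
\end{equation}

Let $\Bcal_\gamma$ be the Banach space of continuous $g$ on $G_S$ with $\sup|g|e^{-\gamma\rho^2}<\infty$. Let $L^2_\gamma$ be the Hilbert space with norm $\|g\|_\gamma:=\|e^{-\gamma\rho^2}g\|_{L^2(G_S)}$. For $g\in\Bcal_{\lambda/2}$, the bound \eqref{eq:moment} gives uniform integrability, so $P^y_tg(x)$ is continuous in $(t,x)\in[0,T]\times G_S$.

\begin{lemma}\label{lem:energy}
There is a $t_0\in(0,T]$ with the following property. Let $\delta'\leq\delta$, and let $y\mapsto g_y\in L^2_{1/2}$ be holomorphic on $|y|<\delta'$ with norm at most $M$. Assume that $g_y\in\Bcal_{\lambda/2}$ for real $y$. Then for $t\leq t_0$ the map $y\mapsto P^y_tg_y$ extends holomorphically to $|y|<\delta'$, with values in $L^2_1$ and norm at most $M$.
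\end{lemma}

\begin{proof}
Let $\chi_R:=\chi(\rho/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\eta>0$ consider on $\R^\nu$ the operator
\[
\mathcal A_y:=\eta\Delta+\chi_RD_0+\frac12\sum_{i,j}D_i\,\chi_R\theta a^y_{ij}\,D_j+\chi_R\theta\beta^y\cdot D .
\]
By \eqref{eq:half}, $-\mathcal A_y$ is associated with a closed sectorial form on $H^1(\R^\nu)$ that depends holomorphically on $y$. The semigroups of such a family are holomorphic in the parameter \cite[Sections~VII.4 and~IX.2]{Ka}. Hence, for $R'\leq R$, the function $V(t):=e^{t\mathcal A_y}(\chi_{R'}g_y)\in L^2(\R^\nu)$ is holomorphic in $y$.

Let $\rho_R:=\min(\rho,2R)$, extended by $2R$ outside $G_S$. We use the Lipschitz weight $w:=\exp(-2\gamma(t)\rho_R^2)$, where $\frac12\leq\gamma(t)\leq1$. On the support of $\chi_R\theta$ we have $|a^{1/2}Dw|\leq C\rho_Rw$ by (R1). Everywhere we have $|D_0(\chi_Rw)|\leq C\rho_R^2w$ and $|\nabla w|\leq C_Rw$. Put $Q:=\chi_R\theta|a^{1/2}DV|^2$. We test the equation with $\overline Vw$, integrate by parts, and use \eqref{eq:half} and (R2). This gives
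\[
\frac d{dt}\int|V|^2w\leq\int\Big(-2\gamma'\rho_R^2|V|^2-\tfrac12Q+C\rho_RQ^{1/2}|V|+C\rho_R^2|V|^2+\eta C_R^2|V|^2\Big)w .
\]
For $\eta\leq C_R^{-2}$ the right-hand side is at most $(K-2\gamma')\int\rho_R^2|V|^2w$, with $K$ independent of $y$, $\eta$, $R$ and $R'$. Choose $\gamma(t):=(1+Kt)/2$ and $t_0:=\min(1/K,T)$. Since $\rho_R\leq\rho$, with equality on the support of $\chi_{R'}$, we obtain $\|V(t)\|_1\leq M$ for $t\leq t_0$.

For real $y$, $V(t,x)$ is the expectation of $\chi_{R'}g_y$ under the diffusion generated by $\mathcal A_y$. Let $\eta\to0$, $R\to\infty$ and $R'\to\infty$, in this order. By stability of SDEs, non-explosion and \eqref{eq:moment}, $V(t)$ converges to $P^y_tg_y$ pointwise, and hence weakly in $L^2_1$. The real points form a set of uniqueness for holomorphic functions. Vitali's theorem therefore yields weak convergence for all $|y|<\delta'$, to a holomorphic limit with the same bound.
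\end{proof}

The same approximation shows that $U=P^y_tg$ solves $\partial_tU=\Lcal_yU$, $U(0)=g$, in the sense of distributions, for real $y$ and $g\in\Bcal_{\lambda/2}$.

The lemma loses weight, so it cannot be iterated as it stands. We recover the weight by interpolating with the probabilistic bound at real $y$.

\begin{proposition}\label{pr:holo}
Let $\e:=\lambda^2/16$. There are $\delta'>0$ and $C$ such that, for all $t\leq T$, the map $y\mapsto P^y_t$ extends to a holomorphic family of operators $\Bcal_\e\to L^2_1$ on $|y|<\delta'$, with norm at most $C$.
\end{proposition}

\begin{proof}
Let $|g|\leq e^{\e\rho^2}$. Suppose that, for some $t\leq T$, the map $g_y:=P^y_tg$ extends holomorphically to a polydisc around $0$ with $\|g_y\|_1\leq C$. This is true for $t=0$.

For real $y$ we have $|g_y|\leq e^{\lambda\rho^2/16}$ by \eqref{eq:moment}. The shells $\Sigma_j:=\{j\leq\rho^2<j+1\}$ have volume at most $Ce^{j/8}$. Thus $\|g_y\|_{L^2(\Sigma_j)}$ is at most $Ce^j$ for complex $y$, and at most $Ce^{j/8}$ for real $y$. We apply the two-constants theorem in each variable in turn. On a smaller polydisc, which does not depend on $j$ or $g$, it gives
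\[
\|g_y\|_{L^2(\Sigma_j)}\leq C(e^{j/8})^{3/4}(e^j)^{1/4}=Ce^{11j/32}.
\]
Since $11/32<1/2$, the map $y\mapsto g_y$ is bounded and holomorphic there with values in $L^2_{1/2}$. By Lemma~\ref{lem:energy} and the Markov property, our supposition holds for all times up to $\min(t+t_0,T)$. We reach $T$ in finitely many steps. The constants do not depend on $g$, and the extensions are linear in $g$ by uniqueness of analytic continuation.
\end{proof}

\subsection{The polynomial case}

\begin{theorem}\label{th:poly}
Let the equation be regular and let $f$ have order $s\geq1$.
\begin{enumerate}
\item The curve $\bc(t):=J(P_tf)$ is well defined and solves the linear ODE on $[0,\infty)$. It satisfies $\bc(0)=Jf$ and $\bc(t)_\emptyset=\E[f(\X_t)]$, and \eqref{eq:Gs} holds locally uniformly in $t$.
\item If $s=1$, then for every $T$ the curve $\bc$ is the unique analytic solution on $[0,T]$ starting at $Jf$. There is an $r>0$ such that, for all $t\leq T$,
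\[
\E[f(\X_T)\,|\,\mathcal F_t]=\langle\bc(T-t),\X_t\rangle\qquad\text{on }\{\|\X_t\|<r\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $T$, and choose $O$ and $\delta$ in the previous subsection so small that \eqref{eq:order} also holds for the horizon $2T$. Then $y\mapsto\theta f(h(y)\,\cdot)$ is a smooth map into $\Bcal_\e$, with derivatives bounded by $C^{|\alpha|+1}(\alpha!)^s$. By Proposition~\ref{pr:holo}, Cauchy's estimates and Leibniz' rule, the same is true of $y\mapsto P^y_t[\theta f(h(y)\,\cdot)]\in L^2_1$ near $y=0$, uniformly in $t\leq T$.

Let $U(t,x):=P_tf(x)$ and fix $\bar x=\bar h\exp(\bar z)\in E_T$. For $|y|,|y'|,|z-\bar z|<\delta''$, with $\delta''$ small, put
\[
W(t,y,y',z):=U\big(t,h(y)h(y')\bar h\exp(z)\big).
\]
By \eqref{eq:translate} and the bounds just obtained, for $M$ large enough
\[
\sum_\alpha M^{-2|\alpha|}(\alpha!)^{-2s}\int|\partial_y^\alpha W|^2\,dt\,dy\,dy'\,dz<\infty .
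\]
By Fubini's theorem and Markov's inequality we can fix a $y'$ with $|y'|<\delta''/2$ for which the same sum, without the integration in $y'$, has a comparable bound.

For this $y'$, the variables $(y,z)$ are analytic coordinates on $G$, in which $\bar x$ is the point $(-y',\bar z)$. Since $z=(x_1,\dots,x_d)$, the fields $D_0$ and $D_i-\partial_{z_i}$ involve only derivatives in $y$. So $\Lcal$ equals $\frac12\sum_{i,j}a_{ij}\partial_{z_i}\partial_{z_j}$ plus terms with at most one derivative in $z$, and Lemma~\ref{lem:local} applies. Gevrey classes are invariant under analytic changes of coordinates. We conclude that $U$ is smooth and that
\begin{equation}\label{eq:gevrey}
|\partial_x^\alpha U(t,x)|\leq C^{|\alpha|+1}(\alpha!)^s\qquad\text{for $t\leq T$ and $x$ near $\bar x$.}
\end{equation}
The constant and the neighborhood depend on $f$ only through the data in \eqref{eq:order} and a bound for the holomorphic extension of $f$ near $\bar x$. Taking $\bar x=\one$ proves (i).

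(ii) For $s=1$, the bounds \eqref{eq:gevrey} provide the holomorphic extension required in Definition~\ref{def:analytic}. The growth condition follows from \eqref{eq:order} and \eqref{eq:moment}. The conditional formula follows from \eqref{eq:J} and the Markov property.

Now let $JV$ be any analytic solution starting at $Jf$. The functions $V(0,\cdot)-f$ and $V(t,\cdot)-f-\int_0^t\Lcal V(r,\cdot)\,dr$ are analytic near $E_T$ and are annihilated by $J$. As $E_T$ is connected, they vanish near $E_T$. For $x\in E_T$ and $t\leq T-x_0$, It\^o's formula shows that $(V(t-r,\X_r))_{r\leq t}$ is a local martingale under $\P_x$. It is of class (D) by \eqref{eq:moment}. Hence $V(t,x)=U(t,x)$ for all $x\in E_{T-t}$.

For $t<T$ the set $E_{T-t}$ has nonempty interior. Indeed, the fields $D_0$ and $D_0+D_i$, $i\geq1$, are bracket generating. By Krener's accessibility theorem \cite{Kr}, the points reached from $\one$ along their forward flows, within any given time and neighborhood, contain an open set. So the identity theorem gives $V(t,\cdot)=U(t,\cdot)$ near $E_T$, and $JV(t,\cdot)=\bc(t)$. The case $t=T$ follows by continuity.
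\end{proof}

\subsection{The affine case}

\begin{theorem}\label{th:affine}
Let the equation be regular, let $F$ be real analytic on $G_S$ and put $\bu:=JF$. Suppose that $e^F$ has order $s\geq1$, and let $T^*$ be the first zero of $t\mapsto\E[e^{F(\X_t)}]$.
\begin{enumerate}
\item The Riccati ODE has a solution $\bpsi$ on $[0,T^*)$ with $\E[e^{F(\X_t)}]=\exp(\bpsi(t)_\emptyset)$. It satisfies \eqref{eq:Gs} locally uniformly in $t$.
\item If $s=1$, then $\bpsi$ is analytic, and every analytic solution starting at $\bu$ is a restriction of $\bpsi$. For $T<T^*$ there is an $r>0$ such that, for all $t\leq T$,
\[
\E[e^{F(\X_T)}\,|\,\mathcal F_t]=\exp\langle\bpsi(T-t),\X_t\rangle\qquad\text{on }\{\|\X_t\|<r\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:poly} to $f=e^F$, for which $Jf=\exp(\shuffle\bu)$, and use Lemma~\ref{lem:CH}.
\end{proof}

It remains to find the order of $\exp\langle\bu,\cdot\rangle$ for a finite tensor $\bu$. The \emph{degree} of a word is its number of space letters plus twice its number of time letters. The degree of $\bu$ is the largest degree of a word $I$ with $\bu_I\neq0$. Let $\bq:=\sum_{|I|\leq N}e_I\shuffle e_I$, so that $\langle\bq,x\rangle=\sum_{|I|\leq N}x_I^2$.

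\begin{corollary}\label{cor:fourier}
Let the equation be uniformly regular. Let $\bu$ be a complex finite tensor of degree $g$, and take $N$ at least as large as its highest level.
\begin{enumerate}
\item For every $\eta>0$, the function $\exp\langle\bu-\eta\bq,\cdot\rangle$ has order one. So the Riccati ODE has a unique maximal analytic solution $\bpsi_\eta$ starting at $\bu-\eta\bq$.
\item Suppose that for every $T$ there is an $O$ such that $\Re\langle\bu,\cdot\rangle\leq\e\rho_0^2+C_\e$ on $OE_T$ for all $\e>0$. This holds for all imaginary $\bu$. Then $\exp\langle\bu,\cdot\rangle$ has order $s=1+(g-4)_+/2$. Moreover, as $\eta\to0$, $\bpsi_\eta$ converges componentwise to the solution $\bpsi$ of Theorem~\ref{th:affine}, locally uniformly on $[0,T^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Left multiplication by $h(y)$ is a linear map of the truncated tensor algebra, and it is close to the identity for small complex $y$. Hence $\Re\langle\bq,h(y)x\rangle\geq\frac12\langle\bq,x\rangle$ and $|\langle\bu,h(y)x\rangle|\leq C\langle\bq,x\rangle^{1/2}$ for all $x\in G$. The function $\exp\langle\bu-\eta\bq,h(y)x\rangle$ is therefore bounded, and Cauchy's estimates apply.

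(ii) Let $f:=\exp\langle\bu,\cdot\rangle$ and $q:=\max(g,4)-2=2s$. We have $\langle\bu,hx\rangle=\sum_{K,I}\bu_{KI}h_Kx_I$. On $H$ the coordinate $h_K$ is constant unless $K$ has degree at least two, and then $\bu_{KI}\neq0$ forces $\ell(I)\leq q$. By \eqref{eq:rho0},
\[
|\langle\bu,h(y+\tilde y)x\rangle-\langle\bu,h(y)x\rangle|\leq C|\tilde y|\rho_0(x)^q
\]
for $x\in OE_T$ and complex $|y|,|\tilde y|\leq1$. Let $n=|\alpha|\geq1$. Cauchy's estimate with radius $n/(n+\rho_0^q)$ gives
\[
|\partial_y^\alpha f(h(y)x)|\leq\alpha!\,e^{Cn}\big(1+\rho_0(x)^q/n\big)^n\,|f(h(y)x)| .
\]
Since $\rho_0^{qn}\leq C_\e^nn^{qn/2}e^{\e\rho_0^2}$ and $n^n\leq(ek)^n\alpha!$, we obtain \eqref{eq:order} after shrinking $O$.

For small complex $y$ we have $|\exp(-\eta\langle\bq,h(y)x\rangle)|\leq1$. So the functions $f_\eta:=f\exp(-\eta\langle\bq,\cdot\rangle)$ satisfy \eqref{eq:order} uniformly in $\eta\in(0,1]$, and \eqref{eq:gevrey} holds for $P_tf_\eta$ uniformly in $\eta$. By dominated convergence $P_tf_\eta\to P_tf$ pointwise. By the Arzel\`a--Ascoli theorem all derivatives at $\one$ converge, uniformly in $t\leq T$. Taking shuffle logarithms proves the last claim.
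\end{proof}

\section{Concrete specifications and counterexamples}\label{sec:examples}

\subsection{Regular equations and universality}\label{sec:spec}

Write $i^l$ for the letter $i$ repeated $l$ times. Let $\mathcal I$ be a finite set of words of the forms
\[
0^m,\qquad i,\qquad i^l0^{m+1},\qquad ij0^m\qquad(i,j,l\geq1,\ m\geq0).
\]
The corresponding coordinates $x_{\mathcal I}$ include time, the current value, the L\'evy areas and multiples of the moving averages $\int_0^t(t-r)^m(X^i_r)^l\,dr$. Since $h_{i^l}=0$ on $H$, for $I\in\mathcal I$, $|y|\leq1$ and bounded $x_0$ we have
\begin{equation}\label{eq:features}
|(h(y)x)_I-x_I|\leq C|y|,\qquad|Dx_I|\leq\rho_0(x).
\end{equation}
In particular $\exp(\ii\,\xi\cdot x_{\mathcal I})$ has order one for all real $\xi$ and every gauge. The coordinates $x_{i0^m}$, $m\geq0$, at time $T$ determine a continuous path on $[0,T]$. So these transforms determine the law of $X$.

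\begin{example}\label{ex:tube}
Let $a$ and $b$ be functions of $x_{\mathcal I}$ that are holomorphic and bounded on a tube $\{|\operatorname{Im}x_{\mathcal I}|<r\}$. Assume that $a\geq\kappa\,\mathrm{Id}$ at real points, for some $\kappa>0$. By \eqref{eq:features} and Cauchy's estimates the equation is uniformly regular. This covers $a=\sigma\sigma^\top+\kappa\,\mathrm{Id}$, where $b$ and $\sigma$ are neural networks with inputs $x_{\mathcal I}$ and activation $\sin$ or $\tanh$. One may add to $b$ any linear function of the $x_{i0^m}$.
\end{example}

\begin{example}
Other gauges allow unbounded volatility. Let $d=1$, $b=0$ and $a(x)=1+\langle\bm\sigma,x\rangle^2$, where $\bm\sigma$ is a real linear combination of the $e_{10^m}$. This is the model
\[
dX_t=\Big(1+\Big(\int_0^tK(t-r)\,dX_r\Big)^2\Big)^{1/2}dB_t
\]
with a polynomial kernel $K$. It is regular for $\rho=1+\log\rho_0$, because (R1) follows from \eqref{eq:rho0} and (R2) from \eqref{eq:features}.
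\end{example}

\begin{proposition}
Let $\bar b$ and $\bar\sigma$ be bounded, continuous and non-anticipative on $[0,T]\times C([0,T];\R^d)$. Suppose that $dX_t=\bar b(t,X)\,dt+\bar\sigma(t,X)\,dB_t$, $X_0=0$, has a unique solution in law. Then $X$ is the limit in law of solutions of uniformly regular signature SDEs with entire coefficients.
\end{proposition}

\begin{proof}
Let $M>0$ bound all entries of $\bar b$ and $\bar\sigma$. It\^o processes that start at $0$ and whose coefficients have a common bound form a tight family. So there are compact sets $K_n$ of paths that carry probability at least $1-1/n$ for all the processes considered below.

Time and the coordinates $x_{i0^m}$ are continuous functions of the stopped path, and they separate stopped paths. For each entry $\phi$ of $\bar b$ or $\bar\sigma$, apply the Stone--Weierstrass theorem to $\arcsin(\phi/M)$. It yields a real trigonometric polynomial $p$ in finitely many of these coordinates with $|M\sin p-\phi|\leq1/n$ on $[0,T]\times K_n$. The functions $M\sin p$ define $b_n$ and $\sigma_n$, and we set $a_n:=\sigma_n\sigma_n^\top+\mathrm{Id}/n$. These coefficients are entire and fall under Example~\ref{ex:tube}. The laws of the solutions are tight, and every limit point solves the martingale problem for $(\bar b,\bar\sigma\bar\sigma^\top)$.
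\end{proof}

\subsection{Optimality of the growth rate}

\begin{proposition}
Let $X$ be a one-dimensional Brownian motion and let $g\geq4$. There is an imaginary finite tensor $\bu$ of degree $g$, with $T^*>1$, for which the following holds. If $g>4$, then $\bpsi(1)$ satisfies \eqref{eq:Gs} for no $s<1+(g-4)/2$. If $g=4$, then its series has a finite radius of convergence.
\end{proposition}

\begin{proof}
Let $q:=g-2$ and $\langle\bu,x\rangle:=\ii\xi(x_0-1)x_1^q$, where $0<\xi\,\E|B_1|^q<1$. Then $|\E[\exp\langle\bu,\X_t\rangle]-1|<1$ for $t\leq1$, so $T^*>1$. For $f=\exp\langle\bu,\cdot\rangle$ we have $P_1f(\exp(re_0))=\E[\exp(\ii\xi rB_1^q)]$. By \eqref{eq:J}, for even $n$,
\[
|\langle\pi_n\bc(1),\exp(e_0)\rangle|=\frac{\xi^n(qn-1)!!}{n!}\geq c^{n+1}(n!)^{(g-4)/2}.
\]
For $g>4$ we conclude by Lemma~\ref{lem:CH}. For $g=4$, $\langle\bpsi(1),\exp(re_0)\rangle$ is the Taylor series of $-\frac12\log(1-2\ii\xi r)$.
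\end{proof}

This completes the proof of Theorem~\ref{th:intro}.

\subsection{An equation for which both formulas fail}

The next example shows that Theorem~\ref{th:nondeg} does not survive a single degenerate direction, and that (R2) cannot be omitted. Its mechanism is that of the loss of regularity found by Hairer, Hutzenthaler and Jentzen \cite{HHJ}.

\begin{proposition}\label{pr:nosol}
Consider the time-extended signature SDE
\[
dX^1_t=dB^1_t,\qquad dX^2_t=\cos\big((t-1)\exp((X^1_t)^4)\big)\,dt+dB^2_t,
\]
and let $\bu=e_2$. Both expectations in \eqref{eq:formulas} are finite. But neither ODE in \eqref{eq:odes} has a solution for which the corresponding formula holds on $[0,1]$.
\end{proposition}

\begin{proof}
Let $b_t$ be the drift of $X^2$ and put $\phi(t):=\E[1-b_t]$, so that $\phi(1)=0$. For $t<1$ let $l:=-\log(1-t)$. On the event $\{l\leq(B^1_t)^4\leq l+\log2\}$ we have $1-b_t\geq1-\cos1$. For $t$ close to $1$, this event has probability at least $c\,l^{-3/4}e^{-C\sqrt l}$. Hence $\phi(t)/(1-t)\to\infty$ as $t\uparrow1$.

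The derivative of $\E[X^2_t]$ is $1-\phi(t)$. The function $m(t):=\E[\exp(X^2_t)]$ satisfies
\[
\tfrac32m(t)-m'(t)=e^{t/2}\,\E\Big[(1-b_t)\exp\int_0^tb_r\,dr\Big]\geq e^{-t/2}\phi(t),
\]
and the left-hand side vanishes at $t=1$. So neither expectation is twice differentiable from the left at $t=1$. All solutions of \eqref{eq:odes}, however, are $C^\infty$.
\end{proof}

\subsection{Failure of convergence in the nondegenerate case}

Finally we show that the uniformity in \eqref{eq:order} is needed even without a time letter. The example is in the spirit of the non-analyticity of heat kernels on nilpotent groups \cite{Zi}.

\begin{proposition}\label{pr:noconv}
Let $X$ be a planar Brownian motion and let $N=3$. There is an entire function $f$, with $|f|\leq1$ on $G$, such that $P_1f$ is not the sum of a signature series on any neighborhood of $\one$.
\end{proposition}

\begin{proof}
Let $Y(x):=2x_{112}$, so that $Y(\X_1)=\int_0^1(B^1)^2dB^2$. Put $m:=\int_0^1(B^1_t)^2dt$ and $v:=\int_0^1(B^1_t)^4dt-m^2\geq0$. Conditioning on $B^1$ gives, for $\omega\geq1$,
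\[
k_\omega(z):=\E[e^{\ii\omega Y(\X_1)}\,|\,B^2_1=z]=\E[e^{\ii\omega zm-\omega^2v/2}].
\]
This function is holomorphic in the upper half-plane, and it is continuous and bounded by $1$ on its closure. The event $\{\sup_{t\leq1}|B^1_t|\leq\omega^{-1/3}\}$ has probability at least $\exp(-C\omega^{2/3})$, and therefore $k_\omega(\ii)\geq\exp(-C\omega^{2/3})$ with a larger $C$.

Let $I_j:=[2j+1,2j+2]$ for $j\geq1$, and let $\mu$ be the harmonic measure at $\ii$. Since $\log|k_\omega|$ is subharmonic and nonpositive, $\int_{I_j}\log|k_\omega|\,d\mu\geq-C\omega^{2/3}$. With $\mathcal N$ the standard normal law, Jensen's inequality then gives
\[
\int_{I_j}|k_\omega|\,d\mathcal N\geq\exp(-C_j\omega^{2/3}).
\]
Choose integers $\omega_j\geq2\omega_{j-1}$ so large that the right-hand side is at least $2^{j+1}e^{-\omega_j/j}$ for $\omega=\omega_j$.

Let $\chi_j$ be the convolution of $1_{I_j}\overline{k_{\omega_j}}/|k_{\omega_j}|$ with a centered Gaussian density. It is entire and bounded by $1$ on $\R$. We have $\Re(z-z')^2\geq1$ for $|z|\leq j$ and $z'\in I_j$. So, if the variance is small enough,
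\[
|\chi_j(z)|\leq e^{-j\omega_j}\ \text{ for complex }|z|\leq j,\qquad\Big|\int\chi_jk_{\omega_j}\,d\mathcal N\Big|\geq2^je^{-\omega_j/j}.
\]
Then $f(x):=\sum_j2^{-j}\chi_j(x_2)e^{\ii\omega_jY(x)}$ is entire, and $|f|\leq1$ on $G$.

Multiplication by the central element $h_r:=\exp(\frac r2[e_1,[e_1,e_2]])$ adds $r$ to $Y$ and does not change $x_2$. Hence
\[
P_1f(h_r)=\sum_j\gamma_je^{\ii\omega_jr}\qquad\text{with}\quad e^{-\omega_j/j}\leq|\gamma_j|\leq2^{-j}.
\]
The power series $\sum_j\gamma_jw^{\omega_j}$ has radius of convergence one. By Hadamard's gap theorem it cannot be continued across any point of the unit circle. So $r\mapsto P_1f(h_r)$ is nowhere real analytic. A signature series evaluated at $h_r$, on the other hand, is a power series in $r$.
\end{proof}

\appendix
\section{A local regularity lemma}

Let $B_r$ be concentric balls in $\R^k\times\R^d$, with variables $(y,z)$. In this appendix $\|\cdot\|_r$ is the norm of $L^2((0,T)\times B_r)$.

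\begin{lemma}\label{lem:local}
Let $R\leq1$ and $s\geq1$. Let $\Lcal$ be a second order operator of the form $\frac12\sum_{i,j}a_{ij}\partial_{z_i}\partial_{z_j}$ plus terms with at most one derivative in $z$. Assume that $f$ and the coefficients of $\Lcal$ are analytic near $\overline{B_R}$, and that $a$ is positive definite there. Let $U$ solve $\partial_tU=\Lcal U$, $U(0)=f$, in the sense of distributions, and suppose that $\|\partial_y^\alpha U\|_R\leq M^{|\alpha|+1}(\alpha!)^s$ for all $\alpha$. Then $U$ is smooth on $[0,T]\times B_{R/4}$, and there
\[
|\partial_{y,z}^\alpha U|\leq C^{|\alpha|+1}(\alpha!)^s .
\]
The constant depends only on $M$, $R$, $T$, $s$, the dimensions, the ellipticity of $a$, and the analytic bounds for $f$ and the coefficients.
\end{lemma}

\begin{proof}
The operator $\mathcal M:=\frac12\sum_{i,j}\partial_{z_i}a_{ij}\partial_{z_j}+\Delta_y$ is uniformly elliptic. By the form of $\Lcal$, the equation can be written as
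\[
\partial_tU-\mathcal MU=\operatorname{div}F+F_0,
\]
where $F_0$ and the components of $F$ are combinations of $U$ and the $\partial_{y_l}U$ with analytic coefficients.

We use the standard interior energy estimate. Let $V$, $\tilde F$, $\tilde F_0$ and $V(0)$ be square integrable over $B_{r+\tau}\subseteq B_R$, and let $\partial_tV-\mathcal MV=\operatorname{div}\tilde F+\tilde F_0$. Then $\nabla V$ is square integrable over $B_r$ and
\begin{equation}\label{eq:cacc}
\|\nabla V\|_r\leq C_0\big(\tau^{-1}\|V\|_{r+\tau}+\|\tilde F\|_{r+\tau}+\|\tilde F_0\|_{r+\tau}+\|V(0)\|_{L^2(B_{r+\tau})}\big).
\end{equation}
For smooth $V$ this follows by testing with a squared cutoff times $\overline V$. The general case follows by mollification and Friedrichs' lemma.

Increase $M\geq1$ so that the derivatives of order $j$ of $f$ and of all coefficients are bounded by $M^{j+1}j!$. For $\alpha=(\alpha_y,\alpha_z)$ put $p(\alpha):=|\alpha_y|+2|\alpha_z|$. Fix $n\geq1$ and let $\tau:=R/(4n^s)$. We claim that there is a $K$, independent of $n$, such that
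\begin{equation}\label{eq:claim}
\tau^{|\alpha|}\|\partial^\alpha U\|_{R-p(\alpha)\tau}\leq K^{p(\alpha)+1}\qquad\text{for }|\alpha|\leq n .
\end{equation}
All radii here are at least $R/2$. We argue by induction on $p=p(\alpha)$.

If $\alpha_z=0$, the claim follows from the hypothesis, because $\tau^{|\alpha|}(\alpha!)^s\leq1$. Otherwise write $\partial^\alpha=\partial_{z_i}\partial^\gamma$, and apply \eqref{eq:cacc} to $V=\partial^\gamma U$ with $r=R-p\tau$. The terms of $\tilde F$ and $\tilde F_0$ are of the types
\[
\partial^\gamma(cU),\qquad\partial^\gamma(c\,\partial_{y_l}U),\qquad\partial^\gamma(c\,\partial_{z_l}U)-c\,\partial_{z_l}\partial^\gamma U,
\]
where $c$ is a coefficient. Expand them by Leibniz' rule. If $j$ derivatives fall on $c$, the remaining factor $\partial^{\alpha'}U$ satisfies $|\alpha'|\leq|\alpha|-j$ and $p(\alpha')\leq p-\max(j,1)$. For the third type this uses that $j\geq1$. The total weight of these terms is at most $\binom{|\gamma|}jj!\,M^{j+1}\leq\tau^{-j}M^{j+1}$. Since $r+\tau\leq R-p(\alpha')\tau$, the induction hypothesis yields
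\[
\tau^{|\alpha|}\|\partial^\alpha U\|_{R-p\tau}\leq C_1\Big(K^{p-1}+\sum_{j\geq0}M^{j+1}K^{p+1-\max(j,1)}+M^{|\alpha|}\Big).
\]
For $K\geq2M$ this is at most $C_1(2+M+2M^2)K^p$. So \eqref{eq:claim} holds for $K$ large.

Taking $|\alpha|=n$ gives $\|\partial^\alpha U\|_{R/2}\leq K^{2n+1}(4/R)^nn^{sn}$. The equation gives bounds of the same form for $\partial_t\partial^\alpha U$. Sobolev's embedding in $t$ and in $(y,z)$ turns these into the asserted pointwise bounds. Smoothness in $t$ then follows from the equation.
\end{proof}

\end{document}
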